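\documentclass[12pt]{article}
\usepackage[a4paper, total={5.9in, 8.4in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\BAlg}{\mathbf{BAlg}}
\newcommand{\BSite}{\mathbf{BSite}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{$Sh(B)$-valued models without large cardinals}
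\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lurie showed that the $\Set$-valued regular functors on a pretopos are the global sections of sheaves of models over Boolean algebras. Kanalas extended this to $(\kappa,\kappa)$-coherent categories with disjoint coproducts, for $\kappa$ weakly compact. We prove it for every regular $\kappa$, as a case of a theorem on $(\lambda,\kappa)$-coherent categories for all regular $\kappa\le\lambda\le\infty$.

We also find the exact hypothesis on a $(\kappa,\kappa)$-coherent category: the equivalence holds if and only if its exact completion has disjoint coproducts. In general a regular functor need not arise from any $Sh(B)$-valued model, although in the countable case it always does. As applications we obtain a $Sh(B)$-valued completeness theorem for every regular $\kappa$, and we answer three questions of Kanalas.
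\end{abstract}

\tableofcontents

\section{Introduction}

A theory in the positive fragment $L^g_{\lambda\kappa}$ of $L_{\lambda\kappa}$ can be replaced by a $(\lambda,\kappa)$-coherent category $\cC$. Its models are then the functors which preserve $\kappa$-small limits, effective epimorphisms and $\lambda$-small unions. If we drop the last requirement we get the $\kappa$-regular functors. These are much easier to construct. There are always enough $\Set$-valued ones \cite{makkai}, whereas the existence of enough $\Set$-valued models for $L^g_{\kappa\kappa}$-theories is a large cardinal property \cite{espindola}.

Lurie found that regular functors are models too, of a more general kind. On a small pretopos they correspond, by taking global sections, to sheaves of models on Stone spaces (\cite[Lecture 16X, Theorem 11]{lurie}, \cite[Section 6]{ultra}). Kanalas \cite[Theorem 4.6]{K1} proved an infinitary version. There $\kappa$ is weakly compact, $\cC$ is $(\kappa,\kappa)$-coherent with $\kappa$-small disjoint coproducts, and the models take values in $Sh(B)$ for $(\kappa,\kappa)$-coherent Boolean algebras $B$. To our knowledge this is the most general form of the theorem so far; it is used under the same hypotheses in \cite{K3}. The paper \cite{K1} ends by asking whether weak compactness can be avoided, whether disjoint coproducts are needed in one of its applications, and whether the equivalence comes from an adjunction defined on all $\kappa$-lex functors.

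Our main result removes the assumption on $\kappa$ (Theorem \ref{main}). For every infinite regular $\kappa$, and every $(\kappa,\kappa)$-coherent $\cC$ with $\kappa$-small disjoint coproducts, global sections give an equivalence
\[
\cC\downarrow Sh(\BAlg_\kappa)\ \simeq\ \Reg_\kappa(\cC,\Set).
\]
On the left, $B$ ranges over \emph{all} $\kappa$-complete Boolean algebras. This change is forced. If $\kappa>\omega$ is not weakly compact, then some non-trivial $\kappa$-regular functor admits no map at all to the global sections of a model in a non-degenerate $\kappa$-topos (Theorem \ref{sharp}). So the statement of \cite[Theorem 4.6]{K1} characterizes weak compactness, and the topos $Sh(\cC_F)$ proposed in \cite[Question 5.18]{K1} cannot replace that assumption.

The proof in \cite{K1} goes through a filtered colimit of slices of $\cC$, and needs weak compactness to keep this colimit coherent. We read the sheaf directly off the functor $F$. The Boolean algebra is $F(1\sqcup 1)$, and the sections of $x$ over $b$ form the fiber of $F(x\sqcup 1)\to F(1\sqcup 1)$ over $b$. This is the idea of the Pierce sheaf of a ring, see \cite{pierce,diers}. The sheaf condition then says that $F$ preserves certain limits, which we call gluing limits. The same argument treats all regular $\kappa\le\lambda\le\infty$: the models of $L^g_{\lambda\kappa}$ over Boolean algebras with a topology of $\lambda$-small partitions are the $\kappa$-regular functors which preserve $\lambda$-small gluing limits (Theorem \ref{twocard}). This covers geometric logic and the usual Boolean-valued models.

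In Section 5 we turn to the hypothesis on coproducts. For an arbitrary small $(\kappa,\kappa)$-coherent $\cC$, the displayed equivalence holds if and only if the exact completion of $\cC$ has $\kappa$-small disjoint coproducts, and this amounts to two elementary conditions on $\cC$ (Theorem \ref{criterion}). One might still hope that every $\kappa$-regular functor is the global sections of \emph{some} model. This is false for every $\kappa$ (Theorem \ref{counter}), but it is true for countable coherent categories and functors with countable values (Theorem \ref{countable}).

Section 6 contains the applications. The completeness theorem of \cite{K1} holds for every regular $\kappa$. Disjoint coproducts are not needed for mapping a functor elementarily to a product of models, which answers \cite[Question 5.16]{K1}. Finally, both halves of \cite[Question 5.17]{K1}, on the adjunction, have a negative answer.

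\section{An overview of exactness properties and Boolean sites}

Throughout, $\kappa\le\lambda$ are infinite regular cardinals. We also allow $\lambda=\infty$, in which case $\lambda$-small means small. Boolean algebras may be trivial. The terminology follows \cite{EK,K1}.

\begin{definition}
The adjective \emph{$\kappa$-lex} refers to the existence, or for functors the preservation, of $\kappa$-small limits. A $\kappa$-lex functor which preserves effective epis is \emph{$\kappa$-regular}. If it also preserves $\lambda$-small unions, it is \emph{$(\lambda,\kappa)$-coherent}.

Let $\cC$ be $\kappa$-lex and regular. It is \emph{$\kappa$-regular} if effective epis are closed under limits of continuous inverse chains of length $<\kappa$. It is \emph{$(\lambda,\kappa)$-coherent} if it has pullback-stable $\lambda$-small unions and satisfies the following \emph{cotree axiom}. Take a diagram indexed by the opposite of a rooted tree, whose branches are continuous and of length $<\kappa$. Suppose that at each vertex, other than a leaf, the incoming edges form a $\lambda$-small extremal epimorphic family. Then the limits of the branches form an extremal epimorphic family on the root.

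A \emph{$\kappa$-topos} is an $(\infty,\kappa)$-coherent Grothendieck topos.
\end{definition}

Allowing leaves is harmless, since a leaf can be prolonged by identities. A $(\lambda,\kappa)$-coherent category is $\kappa$-regular. Presheaf toposes are $\kappa$-toposes for every $\kappa$ \cite[Section 2]{EK}. We speak of $(\lambda,\kappa)$-coherent functors also when the categories involved do not satisfy the cotree axiom. In fact the proof of Theorem \ref{main} uses only one consequence of that axiom.

\begin{lemma}\label{demorgan}
Let $(u_i)_{i<\gamma}$, $\gamma<\kappa$, be complemented subobjects of an object $x$ in a $(\lambda,\kappa)$-coherent category. Then $\bigcup_i u_i$ is complemented, with complement $\bigcap_i\neg u_i$.
\end{lemma}

\begin{proof}
The two subobjects are disjoint by the stability of unions. For $i\le\gamma$ put $x_i=\bigcap_{j<i}\neg u_j$. For $i<\gamma$ cover $x_i$ by $x_{i+1}$ and by the leaf $x_i\cap u_i$. By the cotree axiom, $x$ is the union of $x_\gamma$ and the $x_i\cap u_i$.
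\end{proof}

\begin{definition}
A category is \emph{$\lambda$-extensive} if it has finite limits and $\lambda$-small coproducts which are disjoint and pullback-stable. A functor is \emph{$\lambda$-extensive} if it preserves finite limits and $\lambda$-small coproducts.
\end{definition}

In a regular category with stable $\lambda$-small unions, a $\lambda$-small union of pairwise disjoint subobjects is their coproduct (cf.~\cite[A1.4.3]{elephant}). So a $(\lambda,\kappa)$-coherent category with $\lambda$-small disjoint coproducts is $\lambda$-extensive. Conversely, in a regular $\lambda$-extensive category unions are images of coproducts. Hence a regular functor from such a category to a topos preserves $\lambda$-small unions iff it preserves $\lambda$-small coproducts.

\begin{definition}\label{site}
A \emph{$\lambda$-Boolean site} is a Boolean algebra $B$ with a Grothendieck topology $J$ such that
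\begin{itemize}
\item[i)] $J$ is subcanonical and finite joins are covers,
\item[ii)] every cover is refined by a cover consisting of $<\lambda$ pairwise disjoint elements (a \emph{$J$-partition}; its members may be $\bot$),
\item[iii)] every complemented subobject of $1\in Sh(B,J)$ is representable.
\end{itemize}
\end{definition}

We write $\widehat b$ for the sheaf represented by $b$. By i), a cover of $b$ has join $b$. By i) and iii), $b\mapsto\widehat b$ identifies $B$ with the algebra $Sub^\neg(1)$ of complemented subterminal objects. Apart from the bound $\lambda$ and the presentation, these sites are the Grothendieck Boolean algebras of Garner \cite{garner}.

\begin{example}
Let $B$ be $\lambda$-complete, and let $\tau_\lambda$ be the topology of $\lambda$-small joins. Then $(B,\tau_\lambda)$ is a $\lambda$-Boolean site. For ii), replace $b_i$ by $b_i\wedge\neg\bigvee_{j<i}b_j$. For iii), two complementary $\lambda$-complete ideals contain elements with join $\top$, and these elements generate them.
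\end{example}

The next lemma is Lurie's observation \cite[Lecture 16X]{lurie}, which is also used in \cite{K1}.

\begin{lemma}\label{projective}
Let $(B,J)$ be a $\lambda$-Boolean site. Every epimorphism $A\to A'$ in $Sh(B,J)$ is surjective on the sections over each $b\in B$. In particular, for every $\kappa$, the category $Sh(B,J)$ and the global sections functor $\Gamma$ are $\kappa$-regular.
\end{lemma}

\begin{proof}
A section $s\in A'(b)$ lifts locally, so it lifts over each member of some $J$-partition of $b$. The lifts are compatible because $A(\bot)$ is a singleton, and they glue to a lift of $s$.
\end{proof}

\section{The Boolean site of a lex functor}

In this section $\cC$ is a $\lambda$-extensive category. Here and in Section 4 we never need $\cC$ to be small. For $\lambda=\infty$ it will typically be a Grothendieck topos, and then functor categories are formed in a larger universe.

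Write $x^+=x\sqcup1$, and write $*$ for the added point. A $\lambda$-small set $I$ also denotes the coproduct of $I$ copies of $1$. This assignment preserves finite limits, so $2=1^+$ is a Boolean algebra in $\cC$. We take its first summand to be $\top$. We will use the maps
\[
t_x={!}^+:x^+\to2,\qquad\qquad\rho_x:x^+\times2\to x^+,
\]
where $\rho_x$ is the identity on $x^+\times\{\top\}$ and is constantly $*$ on $x^+\times\{\bot\}$.

Given a $\lambda$-small family $(x_i)_{i\in I}$, let $\pi:\bigsqcup_jx_j\to I$ be the evident map. Let $\chi_i:I\to2$ be the characteristic map of $i$. Let $r_i:\bigsqcup_jx_j\to x_i^+$ be the inclusion on $x_i$ and constantly $*$ on the other summands. Then $\pi$ and the $r_i$ exhibit $\bigsqcup_jx_j$ as the limit of the diagram
\begin{equation}\label{gluing}
\Big(I\xrightarrow{\ \chi_i\ }2\xleftarrow{\ t_{x_i}\ }x_i^+\Big)_{i\in I},
\end{equation}
which has a single copy of $I$, and a separate copy of $2$ for each $i$. Indeed, a map $z\to I$ is a decomposition $z=\bigsqcup z_i$, and a compatible map $z\to x_i^+$ is a map $z_i\to x_i$.

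\begin{definition}
A functor $F:\cC\to\Set$ is \emph{$\lambda$-gluing} if it preserves finite limits and the limits \eqref{gluing} of all $\lambda$-small families.
\end{definition}

\begin{remark}\label{gluingrem}
Every $\lambda$-lex functor is $\lambda$-gluing, as the diagrams \eqref{gluing} are $\lambda$-small. If $N:\cC\to\cE$ is a $\lambda$-extensive functor to a Grothendieck topos, then $\Gamma N$ is $\lambda$-gluing, because $N$ takes each of the above cones to the corresponding cone in $\cE$.
\end{remark}

\begin{theorem}\label{construction}
Let $F:\cC\to\Set$ be $\lambda$-gluing. There is a $\lambda$-Boolean site $(B,J)$ with $B=F(2)$, and a $\lambda$-extensive functor $M_F:\cC\to Sh(B,J)$ with $\Gamma M_F\cong F$. If $\cC$ and $F$ are $\kappa$-lex, then so is $M_F$. If $\cC$ and $F$ are regular, then so is $M_F$.
\end{theorem}

\begin{proof}
Since $F$ is lex, $B=F(2)$ is a Boolean algebra. Define $M=M_F$ by
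\[
Mx(b)=\{s\in F(x^+):F(t_x)(s)=b\}.
\]

\emph{Presheaves.} For $s\in F(x^+)$ and $c\in B$ put $s|c=F(\rho_x)(s,c)$, and abbreviate $F(t_x)$ to $t$. For $f:x\to y$ we have
\[
t(s|c)=t(s)\wedge c,\quad(s|c)|d=s|(c\wedge d),\quad s|t(s)=s,\quad F(f^+)(s|c)=(F(f^+)s)|c.
\]
Each identity is the $F$-image of an equality of maps in $\cC$, which is checked on the summands of their domain. The same applies to all similar identities below. So $M$ is a functor from $\cC$ to presheaves on $B$.

Under the equivalence $\cC/2\simeq\cC\times\cC$, the functor $x\mapsto t_x$ is $x\mapsto(x,1)$, so it preserves limits. Hence $x\mapsto Mx(b)$ is lex, and it is $\kappa$-lex when $\cC$ and $F$ are. The pullbacks of $t_x$ along $\top$ and $\bot$ are $x$ and $1$. So $Mx(\top)\cong Fx$ naturally in $x$, and $Mx(\bot)$ is a singleton. Also $M\emptyset(b)$ is non-empty only for $b=\bot$.

\emph{Partitions.} Let $I$ be $\lambda$-small, and regard $I^+$ as the index set $I\sqcup\{*\}$. An element $p\in MI(b)$ has components $p_i=F(\chi_i)(p)$, $i\in I$. They are pairwise disjoint and lie below $b$. We call the families $(p_i)_{i\in I}$ obtained in this way the \emph{$F$-partitions} of $b$.

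Given objects $(x_i)_{i\in I}$, apply the gluing condition to this family extended by $x_*=1$. Since $t_1$ is the identity, the index $*$ contributes nothing. We get, for every $p\in MI(b)$, a bijection
\begin{equation}\label{key}
\Big\{s\in M\big(\textstyle\bigsqcup_jx_j\big)(b):M(\pi)(s)=p\Big\}\ \longrightarrow\ \displaystyle\prod_{i\in I}Mx_i(p_i),\qquad s\mapsto(F(r_i)s)_i.
\end{equation}

\emph{The topology.} For finite $I$, the map $(\chi_i)_i:I^+\to2^I$ is the equalizer which expresses pairwise disjointness, and $t_I=\bigvee_i\chi_i$. Hence every finite partition of $b$, including the empty partition of $\bot$, is an $F$-partition. The class of $F$-partitions is stable under restriction, as $(p|c)_i=p_i\wedge c$. It is also transitive. Indeed, given $p\in MI(b)$ and $q^i\in MK_i(p_i)$, \eqref{key} provides $q\in M(\bigsqcup_iK_i)(b)$ with $F(r_i)q=q^i$. The components of $q$ are the $q^i_k$, since $\chi_{(i,k)}=\chi_kr_i$. Thus the $F$-partitions form a pretopology. Let $J$ be the topology it generates. Finite joins are covers, and condition ii) of Definition \ref{site} holds.

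\emph{Sheaves.} Take $x_i=x$ for all $i$ in \eqref{key}. Then $\bigsqcup_ix_i=I\times x$ and $M(I\times x)(b)=MI(b)\times Mx(b)$, and $F(r_i)$ takes $(p,s)$ to $s|p_i$. So restriction $Mx(b)\to\prod_iMx(p_i)$ is bijective. As $Mx(\bot)$ is a singleton, this is the sheaf condition. In particular $M\emptyset$ is a sheaf. It is initial, because its only section lies over $\bot$, which has the empty cover.

\emph{Subcanonicity.} Let $(p_i)$ be an $F$-partition of $b$ with $p_i\le c$ for all $i$. Then $b\wedge\neg c$ has an $F$-partition all of whose members are $\bot$. By the sheaf condition $M\emptyset(b\wedge\neg c)$ is non-empty, so $b\le c$. Hence representables are sheaves.

\emph{Complemented subterminals.} Let $U,V\subseteq1$ be complementary, viewed as ideals of $B$. There is an $F$-partition $(p_i)$ of $\top$ whose members lie in $U\cup V$. Put $K=\{i:p_i\in U\}$ and $b=F(\chi_K)(p)$, where $\chi_K:I^+\to2$ is the characteristic map of $K$. Then $p_i\le b$ for $i\in K$, and $p_i\le\neg b$ otherwise. Restricting the partition to $b$ and to $\neg b$ shows that $b\in U$ and $\neg b\in V$. Since $U\cap V=\{\bot\}$, we get $U=\widehat b$. So $(B,J)$ is a $\lambda$-Boolean site.

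\emph{Coproducts.} Let $\iota_i:x_i\to\bigsqcup_jx_j$ be the injections. The maps $M\iota_i$ are monic and pairwise disjoint, since $M$ is lex and $M\emptyset$ is initial. If $s\in M(\bigsqcup_jx_j)(b)$ lies over $p\in MI(b)$, then $s|p_i=F(\iota_i^+)F(r_i)s$ is in the image of $M\iota_i$. So the $M\iota_i$ are jointly epimorphic, and they form a coproduct.

\emph{Effective epis.} Suppose that $\cC$ and $F$ are regular. If $f$ is an effective epi then so is $f^+$. Hence $F(f^+)$ is surjective, and so is its restriction $Mf(b)$ to the fibers over $b$.
\end{proof}

Next we describe the maps between functors of the form $\Gamma M$. Let $(B,J)$ be a $\lambda$-Boolean site and $\cE$ a Grothendieck topos. We call a Boolean homomorphism $H:B\to Sub^\neg_\cE(1)$ \emph{continuous} if it takes $J$-covers to unions in $\cE$. In this case $H_*A=\cE(H(-),A)$ is a sheaf for each $A\in\cE$. The functors $H_*$ are, up to unique isomorphism, the direct images of the geometric morphisms $\cE\to Sh(B,J)$.

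\begin{theorem}\label{morphisms}
Let $M:\cC\to Sh(B,J)$ and $N:\cC\to\cE$ be $\lambda$-extensive. Consider the pairs $(H,\nu)$ where $H:B\to Sub^\neg_\cE(1)$ is continuous and $\nu:M\Rightarrow H_*N$. Taking the component $\nu_{-,\top}$ of $\nu$ at $\top$ is a bijection from the set of these pairs to the set of natural transformations $\Gamma M\Rightarrow\Gamma N$.
\end{theorem}

\begin{proof}
Since $N(x^+)=Nx\sqcup1$, an element of $\Gamma N(x^+)$ is a pair $(U,s)$ with $U\in Sub^\neg_\cE(1)$ and $s:U\to Nx$. In these terms $t_x$ takes $(U,s)$ to $U$, the map $f^+$ takes it to $(U,Nf\circ s)$, and $\rho_x$ takes $((U,s),V)$ to $(U\cap V,s|_{U\cap V})$. The inclusion $x\to x^+$ acts by $s\mapsto(1,s)$. In the same way, an element of $\Gamma M(x^+)$ is a pair $(b,s)$ with $b\in B$ and $s\in Mx(b)$.

Suppose that $\alpha=\nu_{-,\top}$ comes from a pair $(H,\nu)$. Then
\begin{equation}\label{formula}
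\alpha_{x^+}(b,s)=(H(b),\nu_{x,b}(s)),
\end{equation}
because by the naturality of $\nu$ the two sides have the same restrictions to $H(b)$ and to $H(\neg b)$. So $\alpha$ determines $H$ and $\nu$.

Conversely, let $\alpha:\Gamma M\Rightarrow\Gamma N$ be given. Put $H=\alpha_2$. This is a Boolean homomorphism, as the Boolean operations are induced by maps in $\cC$. A $\lambda$-small $J$-partition $(b_i)_{i\in I}$ of $b$ gives a map $\widehat b=\bigsqcup_i\widehat{b_i}\to MI$, that is, an element of $\Gamma M(I^+)$. By naturality with respect to $t_I$ and the $\chi_i$, its image under $\alpha$ is a map $H(b)\to\bigsqcup_I1$ whose fibers are the $H(b_i)$. So $H(b)=\bigcup_iH(b_i)$. By Definition \ref{site}~ii), $H$ is continuous.

By naturality with respect to $t_x$, the first coordinate of $\alpha_{x^+}(b,s)$ is $H(b)$, so we can define $\nu$ by \eqref{formula}. Naturality of $\alpha$ with respect to $f^+$ and $\rho_x$ says that $\nu$ is natural in $x$ and in $b$. Naturality with respect to $x\to x^+$ says that $\nu_{x,\top}=\alpha_x$.
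\end{proof}

\section{Regular functors are \texorpdfstring{$Sh(B)$}{Sh(B)}-valued models for every \texorpdfstring{$\kappa$}{kappa}}

\begin{definition}
Let $\cC$ be $\kappa$-lex and regular, with $\lambda$-small unions. A \emph{model} is a $(\lambda,\kappa)$-coherent functor $M:\cC\to Sh(B,J)$, where $(B,J)$ is a $\lambda$-Boolean site. A morphism from $M$ to $M':\cC\to Sh(B',J')$ is a pair $(H,\nu)$. Here $H:B\to B'$ is a Boolean homomorphism which preserves covers, and $\nu:M\Rightarrow H_*M'$ is a natural transformation, $H_*$ being precomposition with $H$. We denote the resulting category by $\cC\downarrow Sh(\BSite_\lambda)$.

When $\lambda=\kappa$, we write $\cC\downarrow Sh(\BAlg_\kappa)$ for the full subcategory of models in the toposes $Sh(B)=Sh(B,\tau_\kappa)$ with $B$ $\kappa$-complete. These are the \emph{$Sh(B)$-valued models}.
\end{definition}

\begin{theorem}\label{twocard}
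Let $\kappa\le\lambda\le\infty$ be regular. Let $\cC$ be $\kappa$-lex, regular and $\lambda$-extensive, for example $(\lambda,\kappa)$-coherent with $\lambda$-small disjoint coproducts. Then $M\mapsto\Gamma M$ is an equivalence from $\cC\downarrow Sh(\BSite_\lambda)$ to the full subcategory of $\Reg_\kappa(\cC,\Set)$ formed by the $\lambda$-gluing functors. The model corresponding to $F$ is $M_F$.
\end{theorem}

\begin{proof}
Models are the same as $\kappa$-regular $\lambda$-extensive functors. So for a model $M$, the functor $\Gamma M$ is $\kappa$-regular by Lemma \ref{projective}, and it is $\lambda$-gluing by Remark \ref{gluingrem}. Theorem \ref{morphisms}, applied with $\cE=Sh(B',J')$ and $Sub^\neg_\cE(1)=B'$, shows that $\Gamma$ is fully faithful. It is essentially surjective by Theorem \ref{construction}.
\end{proof}

\begin{proposition}\label{complete}
Let $\cC$ be as in Theorem \ref{twocard}, and assume that $\kappa$-small unions of complemented subobjects are complemented in $\cC$. If $M:\cC\to Sh(B,J)$ is a model, then $B$ is $\kappa$-complete and $\tau_\kappa\subseteq J$. If $\lambda=\kappa$, then $J=\tau_\kappa$.
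\end{proposition}

\begin{proof}
A family $(b_i)_{i<\gamma}$ in $B=\Gamma M(2)$, with $\gamma<\kappa$, is a global section $\beta$ of $M(2)^\gamma=M(2^\gamma)$. Let $u_i\subseteq2^\gamma$ be the preimage of $\top$ under the $i$-th projection, so that $\beta^{-1}M(u_i)=\widehat{b_i}$. Then
\[
\textstyle\bigcup_i\widehat{b_i}=\beta^{-1}M\big(\bigcup_iu_i\big)
\]
is complemented, hence equal to some $\widehat c$. So the $b_i$ cover $c$, and $c$ is their join. If $\lambda=\kappa$, then conversely every $J$-cover is refined by a $\kappa$-small $J$-partition, which is a $\tau_\kappa$-cover.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be any infinite regular cardinal, and let $\cC$ be $(\kappa,\kappa)$-coherent with $\kappa$-small disjoint coproducts. Then
\[
\Gamma:\cC\downarrow Sh(\BAlg_\kappa)\longrightarrow\Reg_\kappa(\cC,\Set)
\]
is an equivalence. The same holds for every $\kappa$-lex, regular, $\kappa$-extensive $\cC$ in which $\kappa$-small unions of complemented subobjects are complemented.
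\end{theorem}

\begin{proof}
By Lemma \ref{demorgan} the first claim is a case of the second. Apply Theorem \ref{twocard} with $\lambda=\kappa$. Every $\kappa$-regular functor is $\kappa$-gluing by Remark \ref{gluingrem}, and every model is $Sh(B)$-valued by Proposition \ref{complete}.
\end{proof}

\begin{remark}
If $\kappa$ is weakly compact, then $F(2)$ is a $(\kappa,\kappa)$-coherent Boolean algebra by \cite[Theorem 4.1]{K1}, and we recover \cite[Theorem 4.6]{K1}.

For $\kappa=\omega$ and $\lambda=\infty$, Theorem \ref{twocard} identifies the geometric morphisms $Sh(B,J)\to\cE$ into a Grothendieck topos with the regular $\infty$-gluing functors $\cE\to\Set$. The Boolean-valued models, where $B$ is complete and $J=\tau_\infty$, form a full subcategory.
\end{remark}

\begin{example}
For $\lambda>\kappa$ the gluing condition cannot be omitted. Let $\cC=\Set$, and let $FX$ be $X^\kappa$ modulo equality on a final segment. This functor is $\kappa$-regular and $F(2)$ is non-trivial. All components $F(\chi_i)[id_\kappa]$ of $[id_\kappa]\in F(\kappa)$ are $\bot$. If $F$ were $\lambda$-gluing, these would cover $\top$.
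\end{example}

The topos $Sh(B)$ is $\kappa$-regular and has stable unions, but it need not satisfy the cotree axiom. We show that this cannot be avoided.

\begin{theorem}\label{sharp}
Let $\kappa$ be regular, uncountable and not weakly compact. There is a small $(\kappa,\kappa)$-coherent $\cC$ with $\kappa$-small disjoint coproducts, and a $\kappa$-regular $F:\cC\to\Set$ with $F(\emptyset)=\emptyset$, such that
\begin{itemize}
\item[i)] the Boolean algebra $F(2)$ is not $(\kappa,\kappa)$-coherent,
\item[ii)] if $N:\cC\to\cE$ is a $(\kappa,\kappa)$-coherent functor to a $\kappa$-topos, and there is a natural transformation $F\Rightarrow\Gamma N$, then $\cE$ is degenerate.
\end{itemize}
\end{theorem}

\begin{proof}
There is a set $T$ of transfinite sequences, closed under initial segments, such that $|T|\ge\kappa$, every node has $<\kappa$ immediate successors, and there is no chain of length $\kappa$. If $2^\mu\ge\kappa$ for some $\mu<\kappa$, take $T=2^{\le\mu}$. Otherwise $\kappa$ is inaccessible, so it fails to have the tree property \cite[Chapter 9]{jech}. In that case take a $\kappa$-Aronszajn tree, and let $T$ consist of the increasing enumerations of its downward closed chains.

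Let $\cC$ be the category of sets of size $\le2^\kappa$. It is closed in $\Set$ under subsets and under $\kappa$-small limits and coproducts, so it has the required properties. Let $FX$ be $X^T$ modulo equality outside a $\kappa$-small set. This is a $\kappa$-filtered colimit of powers, so it is $\kappa$-regular. The algebra $B=F(2)=\mathcal P(T)/[T]^{<\kappa}$ is non-trivial, and its $\kappa$-small joins and meets are computed in $\mathcal P(T)$.

For $s\in T$ let $b_s\in B$ be the class of the set of all extensions of $s$. The root gives $\top$. Each $b_s$ is the join of the $b_{s'}$, where $s'$ runs through the immediate successors of $s$, since only the point $s$ is lost. At limit levels the assignment is continuous. Along a maximal branch the sets of extensions have at most one common point, so the meet is $\bot$. This cotree violates the cotree axiom, which proves i).

For ii), Theorems \ref{main} and \ref{morphisms} give a continuous $H:(B,\tau_\kappa)\to Sub^\neg_\cE(1)$. It takes $\kappa$-small meets to intersections. Indeed, $\bigcap_iH(c_i)$ is disjoint from every $H(\neg c_i)$, hence from their union $\neg H(\bigwedge_ic_i)$. So $(H(b_s))_{s\in T}$ is a cotree in $\cE$ to which the cotree axiom applies. Its root is $1$, and all its branches have limit $\emptyset$. Therefore $1=\emptyset$ in $\cE$.
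\end{proof}

In particular, for this $F$ the $\kappa$-topos $Sh(\cC_F)$ of \cite[Theorem 3.13]{K1} is degenerate. So there is a version of the theorem without weak compactness, as asked in \cite[Question 5.18]{K1}, but there is none in which the models take values in $\kappa$-toposes.

\section{Categories without disjoint coproducts}

In this section $\lambda=\kappa$ is an arbitrary infinite regular cardinal, and $\cC$ is a small $(\kappa,\kappa)$-coherent category. By Lemma \ref{projective} we still have the functor $\Gamma:\cC\downarrow Sh(\BAlg_\kappa)\to\Reg_\kappa(\cC,\Set)$. An object $x$ is \emph{well-supported} if $x\to1$ is an effective epi. By a quotient we mean the codomain of an effective epi.

A natural transformation between lex functors is \emph{elementary} if it is cartesian on monomorphisms. Elementary maps compose, and their components are injective \cite[Proposition 5.8]{K1}. We will use the following result \cite[Theorem 17]{K2}: every $\kappa$-lex $\Set$-valued functor on a small $\kappa$-regular category admits an elementary map to a $\kappa$-regular one.

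\begin{theorem}\label{elementary}
Every $\kappa$-lex functor $F:\cC\to\Set$ admits an elementary map $F\Rightarrow\Gamma M$, for some $Sh(B)$-valued model $M$.
\end{theorem}

\begin{proof}
First we add coproducts, as in \cite{K1,K2}. Consider the topology on $\cC$ given by the branch families of the cotrees occurring in the cotree axiom. By \cite[Proposition 3.11]{EK} its sheaves form a $\kappa$-topos $\cE$, and the canonical functor $e:\cC\to\cE$ is $(\kappa,\kappa)$-coherent. The covers are extremal epimorphic by the cotree axiom, so $e$ keeps proper subobjects proper. Let $\cC'$ be the closure of $e[\cC]$ in $\cE$ under $\kappa$-small limits, $\kappa$-small coproducts and images. This is an essentially small $(\kappa,\kappa)$-coherent category with $\kappa$-small disjoint coproducts.

Put $F'=\colim_{(x,a)\in(\int F)^{op}}\cC'(ex,-)$. The colimit is $\kappa$-filtered, so $F'$ is $\kappa$-lex. Define $\eta:F\Rightarrow F'e$ by sending $a\in Fx$ to the class of $id_{ex}$ at the index $(x,a)$. Suppose that $u\subseteq x$ and $\eta(a)\in F'(eu)$. Then there is $f:(y,c)\to(x,a)$ in $\int F$ such that $ef$ factors through $eu$. So $e(f^{-1}u)=ey$, whence $f^{-1}u=y$ and $a\in Fu$. Thus $\eta$ is elementary.

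Choose an elementary map $F'\Rightarrow G$ with $G:\cC'\to\Set$ $\kappa$-regular. By Theorem \ref{main}, $G\cong\Gamma M'$ for a $Sh(B)$-valued model $M'$ of $\cC'$. Take $M=M'e$.
\end{proof}

We recall the exact completion $\cC_{ex}$ of the regular category $\cC$, see \cite{lack}. It is Barr-exact and $\kappa$-regular. It contains $\cC$ as a full subcategory closed under subobjects, the inclusion is $\kappa$-regular, and each of its objects is a quotient of an object of $\cC$. For Barr-exact $\kappa$-regular $\cE$, restriction is an equivalence $\Reg_\kappa(\cC_{ex},\cE)\to\Reg_\kappa(\cC,\cE)$. (The infinitary part rests on the formula $\prod_i(x_i/R_i)=\prod_ix_i/\prod_iR_i$.)

\begin{lemma}\label{exact}
The category $\cC_{ex}$ has pullback-stable $\kappa$-small unions, and the conclusion of Lemma \ref{demorgan} holds in it. Restriction is an equivalence from $\cC_{ex}\downarrow Sh(\BAlg_\kappa)$ to $\cC\downarrow Sh(\BAlg_\kappa)$.
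\end{lemma}

\begin{proof}
Given $t\in\cC_{ex}$, choose $q:y\twoheadrightarrow t$ with $y\in\cC$. The join of subobjects $t_i\subseteq t$ is the image $q(\bigcup_iq^{-1}t_i)$. The operation $q^{-1}q$ on $Sub(y)$ is a pullback followed by an image, along the two legs of the kernel pair of $q$. This kernel pair lies in $\cC$, so $q^{-1}q$ preserves $\kappa$-small unions. Hence so does $q^{-1}$. Now $q^{-1}$ is injective and preserves intersections, and every map $t'\to t$ lifts to a map $y'\to y$ for a suitable $y'\twoheadrightarrow t'$ with $y'\in\cC$. So the stability of unions and Lemma \ref{demorgan} descend from $\cC$.

By the formula for joins, a regular functor on $\cC_{ex}$ preserves $\kappa$-small unions iff its restriction to $\cC$ does. By Lemma \ref{projective}, the toposes $Sh(B)$ and the functors $H_*$ are $\kappa$-regular. So the universal property of $\cC_{ex}$ applies both to the models and to the transformations $\nu:M\Rightarrow H_*M'$.
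\end{proof}

\begin{theorem}\label{criterion}
Let $\kappa$ be any infinite regular cardinal, and let $\cC$ be a small $(\kappa,\kappa)$-coherent category. The following are equivalent:
\begin{itemize}
\item[1)] $\Gamma:\cC\downarrow Sh(\BAlg_\kappa)\to\Reg_\kappa(\cC,\Set)$ is an equivalence.
\item[2)] $\Gamma$ is fully faithful.
\item[3)] a) Some object of $\cC$ has two disjoint well-supported subobjects, and

b) every object of $\cC$ is a quotient of a subobject of a well-supported object.
\item[4)] $\cC_{ex}$ has $\kappa$-small disjoint coproducts.
\end{itemize}
\end{theorem}

\begin{proof}
\fbox{1) $\Rightarrow$ 2)} is trivial.

\fbox{2) $\Rightarrow$ 3)} We need two constructions. The first is the usual description of pushouts of $\kappa$-lex functors. Let $\alpha_0:K\Rightarrow K_0$ and $\alpha_1:K\Rightarrow K_1$ be maps of $\kappa$-lex functors $\cC\to\Set$. An \emph{index} is a cospan $z_0\to y\leftarrow z_1$ in $\cC$, together with an element
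\[
(c_0,c,c_1)\in K_0z_0\times_{K_0y}Ky\times_{K_1y}K_1z_1.
\]
The indices form the category of elements of a $\kappa$-lex functor on cospans, so this category is $\kappa$-cofiltered. Hence
\[
G=\colim\ \cC(z_0\times_yz_1,-),
\]
taken over its opposite, is $\kappa$-lex. Define $j_0:K_0\Rightarrow G$ by sending $c_0\in K_0z$ to the class of $id_z$ at the index $(z\to1\leftarrow1;c_0,*,*)$, and define $j_1:K_1\Rightarrow G$ symmetrically. The indices $(y\to y\leftarrow y;\alpha_0c,c,\alpha_1c)$ show that $j_0\alpha_0=j_1\alpha_1$. By Theorem \ref{elementary} we can fix an elementary map $m:G\Rightarrow\Gamma N$ with $N$ a $Sh(B)$-valued model.

The second is the product of models $M_0$ over $B_0$ and $M_1$ over $B_1$. Since $Sh(B_0\times B_1)\simeq Sh(B_0)\times Sh(B_1)$, the formula
\[
(M_0\times M_1)x(b_0,b_1)=M_0x(b_0)\times M_1x(b_1)
\]
defines a model over $B_0\times B_1$, whose global sections are $\Gamma M_0\times\Gamma M_1$. Let $\pi_0,\pi_1$ be the projections to $M_0$ and $M_1$. Evaluating at the elements $(b_0,\bot)$ shows that $\pi_0$ is an epimorphism of models. Evaluating at $(\top,\bot)$ shows that if $f\pi_0=g\pi_1$, then the common codomain of $f$ and $g$ lives over the trivial Boolean algebra.

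Now fix $x\in\cC$. Theorem \ref{elementary} gives elementary maps $\cC(x,-)\Rightarrow F_0=\Gamma M_0$ and $\cC(1,-)\Rightarrow F_1=\Gamma M_1$. The image $a\in F_0x$ of $id_x$ lies in $F_0u$ for no proper subobject $u\subseteq x$. Similarly, $F_1z$ is non-empty only if $z$ is well-supported.

For a), apply the first construction to the two projections $F_1\times F_1\Rightarrow F_1$. By fullness, $mj_0=\Gamma f$ and $mj_1=\Gamma g$ for some $f,g:M_1\to N$. By faithfulness, $f\pi_0=g\pi_1$. So $N$ lives over the trivial algebra, and $\Gamma N(\emptyset)\ne\emptyset$. As $m$ is elementary, $G(\emptyset)\ne\emptyset$. This means that $z_0\times_yz_1$ maps to the strict initial object $\emptyset$, for some index. The images of $z_0$ and $z_1$ in $y$ are therefore disjoint. They are well-supported, since $c_i\in F_1z_i$.

For b), apply the first construction with both $\alpha_0$ and $\alpha_1$ equal to the projection $F_0\times F_1\Rightarrow F_0$. This time $mj_0=\Gamma f$ and $mj_1=\Gamma g$ with $f\pi_0=g\pi_0$, so $f=g$. As $m$ is injective, $j_0(a)=j_1(a)$. Hence there is an index $(z_0\to y\leftarrow z_1;c_0,c,c_1)$ and there are maps $p_i:z_i\to x$, taking $c_i$ to $a$, which induce the same map $p$ on $z=z_0\times_yz_1$. The object $y$ is well-supported, because $c\in F_0y\times F_1y$. The map $p$ is an effective epi, because it takes $(c_0,c_1)\in F_0z$ to $a$. If two generalized elements $(s_0,s_1)$ and $(s_0',s_1')$ of $z$ have the same image in $y$, then $(s_0,s_1')$ also belongs to $z$, so $p_0s_0=p_1s_1'=p_0s_0'$. Therefore $p$ factors through the image of $z\to y$, and $x$ is a quotient of this subobject of $y$.

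\fbox{3) $\Rightarrow$ 4)} Let $z_0,z_1\subseteq z$ be as in a), and let $t\in\cC_{ex}$. By b), $t$ is a quotient of some $w'\subseteq w$ with $w$ well-supported. The subobjects $y_0=w'\times z_0$ and $y_1=w\times z_1$ of $w\times z$ are disjoint, and we have effective epis $y_0\twoheadrightarrow t$ and $y_1\twoheadrightarrow1$. The union of their kernel pairs is an equivalence relation on $y_0\cup y_1$. Its quotient $t^+$ is the disjoint union of $t$ and $1$.

Given a $\kappa$-small family $(t_i)$, embed $t_i$ in $\prod_jt_j^+$ by putting the added point in every coordinate $j\ne i$. These subobjects are pairwise disjoint. By Lemma \ref{exact} their union exists, and it is a disjoint, stable coproduct.

\fbox{4) $\Rightarrow$ 1)} By Lemma \ref{exact}, the second part of Theorem \ref{main} applies to $\cC_{ex}$. By the same lemma and the universal property of $\cC_{ex}$, both sides of the equivalence are unchanged when we restrict to $\cC$.
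\end{proof}

\begin{remark}
Conditions like those in 3) are familiar from the comparison of $T^{eq}$ with the pretopos completion, see \cite{harnik} and \cite[Section 2]{chan}. They are strictly weaker than the existence of disjoint coproducts in $\cC$. The syntactic category of the first-order theory of an infinite set satisfies them, although $1\sqcup1$ is not a definable set. Non-trivial distributive lattices fail a).
\end{remark}

We now show that $\Gamma$ can even fail to be essentially surjective.

\begin{theorem}\label{counter}
For every infinite regular $\kappa$ there is a small $(\kappa,\kappa)$-coherent $\cC$, and a $\kappa$-regular $F:\cC\to\Set$, such that $F$ is not isomorphic to $\Gamma M$ for any $Sh(B)$-valued model $M$.
\end{theorem}

\begin{proof}
Fix sets $Y_0\subseteq Y$ with $|Y_0|=\kappa$ and $|Y|=\kappa^+$. Let $\Sigma$ be the group of permutations of $Y$, and let $\Sigma_S$ be the pointwise stabilizer of $S\subseteq Y$. An element of a $\Sigma$-set is \emph{supported by $S$} if $\Sigma_S$ fixes it. A $\Sigma$-set is \emph{continuous} if each of its elements has a $\kappa$-small support.

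Let $\cC$ be the full subcategory of $\Sigma\text{-}\Set\times\Set$ on the pairs $(z,\varepsilon)$ such that $|z|\le2^{\kappa^+}$, $\varepsilon\in\{\emptyset,1\}$, and $z$ is continuous if $\varepsilon=1$. It is closed under subobjects and $\kappa$-small limits in a presheaf topos, so it is $(\kappa,\kappa)$-coherent. Define
\[
F(z,\emptyset)=\emptyset,\qquad F(z,1)=\{a\in z:a\text{ has a $\kappa$-small support contained in }Y_0\}.
\]
This functor is $\kappa$-lex, by the regularity of $\kappa$. To see that it preserves effective epis, let $z\to z'$ be a surjection of continuous $\Sigma$-sets, and let $a'\in z'$ have a $\kappa$-small support $S\subseteq Y_0$. Choose a preimage $a$, with a $\kappa$-small support $S'\supseteq S$, and choose $\sigma\in\Sigma_S$ with $\sigma S'\subseteq Y_0$. Then $\sigma a$ is a preimage of $a'$ which lies in $F(z,1)$.

Let $y_1=(Y,1)$ with the natural action, and let $y_2=(Y,1)$ with the trivial action. Then $Fy_1=Y_0$ and $Fy_2=Y$ have different cardinalities. We claim that $My_1\cong My_2$ for every $Sh(B)$-valued model $M$, which will finish the proof.

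Put $x=(\Sigma,\emptyset)$, with the left regular action, and $v=(\emptyset,1)$. The map $(\sigma,a)\mapsto(\sigma,\sigma a)$ is an isomorphism $x\times y_2\cong x\times y_1$ over $x$. Also $v\times y_2\cong v\cong v\times y_1$. So $My_1$ and $My_2$ become isomorphic after pulling back to $Mx\sqcup Mv$. The supports of $x$ and $v$ have union $1$, so $Mx\sqcup Mv\to1$ is an epimorphism. By Lemma \ref{projective} it has a section, and pulling back along this section proves the claim.
\end{proof}

In the countable case there is no such example. The proof is in the style of the omitting types theorem.

\begin{theorem}\label{countable}
Let $\cC$ be a countable coherent category, and let $F:\cC\to\Set$ be a regular functor with countable values. Then $F\cong\Gamma M$ for some Boolean algebra $B$ and some coherent $M:\cC\to Sh(B,\tau_\omega)$.
\end{theorem}

\begin{proof}
Let $\cC_F$ be the filtered colimit of the slices $\cC/x$ over $(x,a)\in(\int F)^{op}$. It is countable and coherent, and the functor $\varphi:\cC\to\cC_F$ is coherent. We have $F\cong\cC_F(1,\varphi(-))$ by \cite[Theorem 3.4]{K1}. Every well-supported object of $\cC_F$ has a global element. Indeed, it is represented by some $f:y\twoheadrightarrow x$ at an index $(x,a)$; as $F$ is regular, $a$ lifts to some $c\in Fy$, and at the index $(y,c)$ the diagonal is a section. So we may assume that $F=\cC(1,-)$, and that well-supported objects of $\cC$ have global elements.

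Let $\cC'$ be obtained from $\cC$ by adding finite disjoint coproducts, as in \cite[A1.4.5]{elephant}. It is countable and coherent, and $\cC$ is a full coherent subcategory closed under subobjects. We build a chain $1=z_0\leftarrow z_1\leftarrow\dots$ of well-supported objects of $\cC'$ such that
\begin{itemize}
\item[i)] for all $f:z_n\to t$ and $w\twoheadrightarrow t$ in $\cC'$, some composite $z_m\to z_n\to t$ lifts to $w$,
\item[ii)] for all $f:z_n\to x$ with $x\in\cC$, some composite $z_m\to z_n\to x$ factors through a global element of $x$.
\end{itemize}
Each $z_n$ gives rise to countably many requirements, so by dovetailing it is enough to meet one requirement at a given stage $m\ge n$. For i), let $z_{m+1}=z_m\times_tw$. For ii), the image of $z_m\to x$ is a well-supported object of $\cC$, so it has a global element. Let $z_{m+1}$ be the fiber of $z_m$ over this element. In both cases $z_{m+1}$ is well-supported.

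The functor $G=\colim_n\cC'(z_n,-)$ is regular by i). For $x\in\cC$, the natural map $\cC(1,x)\to Gx$ is surjective by ii). It is injective because each $z_n\to1$ is epic. By Theorem \ref{main}, $G\cong\Gamma M'$ for a model $M'$ of $\cC'$. Let $M$ be its restriction to $\cC$.
\end{proof}

\begin{remark}
The countability of $\cC$ alone is not enough. Take $\kappa=\omega$ in Theorem \ref{counter}, and restrict $F$ to a countable elementary subcategory containing $x,v,y_1,y_2$. This subcategory and its inclusion are coherent, and the same argument applies to it.
\end{remark}

\section{Applications}

\subsection{Completeness and elementary maps}

The following was proved for weakly compact $\kappa$ in \cite[Theorem 5.4]{K1}. For a Boolean-valued completeness theorem in classical infinite-quantifier logic, see \cite{mansfield}.

\begin{corollary}
Let $\kappa$ be any infinite regular cardinal, and let $u,v$ be subobjects of an object $x$ in a small $(\kappa,\kappa)$-coherent category. Then $v\le u$ iff $Mv\le Mu$ for every $Sh(B)$-valued model $M$.
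\end{corollary}

\begin{proof}
One direction is clear. For the other, take an elementary map $\cC(v,-)\Rightarrow\Gamma M$ from Theorem \ref{elementary}. It sends the inclusion $v\to x$ into $\Gamma Mv\subseteq\Gamma Mu$. So this inclusion factors through $u$.
\end{proof}

The next result answers \cite[Question 5.16]{K1}. For categories with disjoint coproducts it is contained in \cite{K1,K2}.

\begin{corollary}
Let $\kappa$ be $\omega$ or strongly compact, and let $\cC$ be a small $(\kappa,\kappa)$-coherent category. Every $\kappa$-lex $F:\cC\to\Set$ admits an elementary map to a product of $(\kappa,\kappa)$-coherent functors $\cC\to\Set$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{elementary} gives an elementary map $F\Rightarrow Ge$. Here $G$ is a $\kappa$-regular functor on a $(\kappa,\kappa)$-coherent category with $\kappa$-small disjoint coproducts. By \cite[Theorem 5.14]{K1}, such a $G$ has an elementary map to a product $\prod_iM_i$ of $\Set$-valued $(\kappa,\kappa)$-coherent functors. Compose to get $F\Rightarrow\prod_iM_ie$.
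\end{proof}

\subsection{The left adjoint to global sections}

Take $\kappa=\omega$, and let $\cC$ be a small coherent category with disjoint coproducts. The $(2,1)$-category $\cC\downarrow\mathbf{Topos}$ has as objects the coherent functors $M:\cC\to\cE$ into Grothendieck toposes. A morphism from $M$ to $M':\cC\to\cE'$ is a geometric morphism $g:\cE'\to\cE$ with an arbitrary transformation $g^*M\Rightarrow M'$. The 2-cells are the compatible isomorphisms. Question 5.17 of \cite{K1} asks whether $\Gamma:\cC\downarrow\mathbf{Topos}\to\mathbf{Lex}(\cC,\Set)$ has a left adjoint, and whether its fixed points give the equivalence between regular functors and $Sh(B)$-valued models.

\begin{proposition}
The left adjoint is defined at every regular $F$, where its value is $M_F$ and the unit is invertible. However,
\begin{itemize}
\item[i)] for some $\cC$ it is not defined at all lex functors,
\item[ii)] for some $\cC$ it is defined, with invertible unit, at a functor which is not regular.
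\end{itemize}
\end{proposition}

\begin{proof}
The first claim follows from Theorems \ref{construction} and \ref{morphisms}. For the others we use the initial lex functor $F=\cC(1,-)$. A value of the left adjoint at $F$ is an object $O$ whose groupoid of morphisms to each object is contractible.

i) Let $\cC$ be the category of functors from the poset $\{p<r>q\}$ to finite sets. Evaluation gives three models, with maps $ev_p\Rightarrow ev_r\Leftarrow ev_q$. Suppose that $O$ exists. Its morphisms to $ev_p$ and $ev_q$ become isomorphic after composing with the maps to $ev_r$. So their underlying points are isomorphic, and a single $\Set$-valued model $K$ maps to both $ev_p$ and $ev_q$. Let $u$ and $v$ be the subterminal objects which vanish exactly at $q$ and at $p$, respectively. Then $Ku=Kv=\emptyset$, although $u\cup v=1$. This is a contradiction.

ii) Let $\cC$ be the category of finite $\Sigma$-sets for a non-trivial finite group $\Sigma$. Its models are the $\Sigma$-torsors, and every map of torsors is invertible. So the generic model $O:\cC\to\Sigma\text{-}\Set$ has the required property, and $\Gamma O\cong F$. But $F$ takes fixed points, so it does not preserve the effective epi $\Sigma\to1$.
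\end{proof}

We end with two points that we have not settled.

\begin{question}
When $\cC$ fails the conditions of Theorem \ref{criterion}, is there an intrinsic description of the functors $\Gamma M$ among the $\kappa$-regular ones? By Theorems \ref{counter} and \ref{countable}, it has to be sensitive to cardinalities.
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{criterion} for $\lambda>\kappa$? The proof of 3) $\Rightarrow$ 4) uses products indexed by the given family, so it only yields $\kappa$-small coproducts.
\end{question}

\end{document}
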